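\documentclass[aps,prb,preprint,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}}
\newcommand{\tr}{\mathop{\mathrm{tr}}}
\newcommand{\bS}{\boldsymbol{S}}

\begin{document}
\title{Dynamic exponent of the Ising, {\it XY}, and Heisenberg spin glasses
below six dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Critical relaxation of the $m$-component Edwards-Anderson model is studied
analytically in $d=6-\epsilon$ dimensions.
The complete one-loop correction is evaluated.
It contains a memory term, which renormalizes the friction and does not appear
in the earlier calculations.
The dynamic exponent is
$z=4+[3(m+1)I+3-5m]\epsilon/[6(2m-1)]+O(\epsilon^2)$,
where $I\simeq1.392$ is the integral of an elementary function.
For Ising spins, $z=4+1.059\epsilon$.
This corrects both published values, $4+2\epsilon/3$ by Zippelius and
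$4-\epsilon/3$ by Parisi and Ranieri.
For {\it XY} spins, $z=4+0.307\epsilon$.
For Heisenberg spins, $z=4+0.157\epsilon$.
The spin-glass and the chiral-glass correlations of one model share the same
exponent, but different models do not.
The dynamical universality proposed from three-dimensional simulations
therefore fails near six dimensions.
An exact lower bound on the relaxation time is also proved.
Together with finite-size scaling it gives $z\ge(d+2-\eta)/2$ in any dimension,
and the memory term is precisely the excess over this bound.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A spin glass orders very slowly.
After a quench to the transition temperature $T_\mathrm{sg}$, the correlation
length and the spin-glass susceptibility grow as\cite{huse}
\begin{equation}
\xi_\mathrm{sg}(t)\sim t^{1/z},\qquad
\chi_\mathrm{sg}(t)\sim t^{(2-\eta)/z}.
\label{eq:growth}
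\end{equation}
The dynamic exponent $z$ converts time into length.
Every finite-time-scaling analysis depends on it.

Katzgraber and Campbell\cite{katzgraber} found that the effective exponent
passes smoothly through $T_\mathrm{sg}$.
Nakamura\cite{nakamura06} extended the study to the $\pm J$ Ising, {\it XY},
and Heisenberg models in three dimensions.
He obtained $z\simeq5.1$ for all the spin-glass and chiral-glass transitions,
and proposed that they form one dynamic universality class.
Later simulations gave larger values for the Ising model:
$5.85(9)$,\cite{liu} $5.895(7)$,\cite{terasawa} $6.80(15)$,\cite{lulli} and
$6.86(16)$.\cite{janus08}
A recent {\it XY} value is $5.191(3)$.\cite{terasawa}
The Ising estimates differ among themselves by far more than their error bars.
It is therefore desirable to know from theory how $z$ depends on the spin
dimension.

The theory is unsettled already at the first order in $\epsilon=6-d$.
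The mean-field value is $z=4$.\cite{SZ}
For Ising spins, Zippelius\cite{zippelius} obtained the van Hove relation
$z=2(2-\eta)=4+2\epsilon/3$.
Ranieri\cite{ranieri} found different Gaussian propagators by resumming the
single-site interaction.
With these propagators, Parisi and Ranieri\cite{PR} obtained $z=4-\epsilon/3$.
They did not evaluate the one-loop diagrams that contain the resummed
interaction, and supposed instead that the resummed series is not singular.
Their $z$ decreases as the dimension is lowered, whereas the simulated one
increases.
We know of no later calculation, and of none for vector spins.

In this paper we evaluate those diagrams for any number $m$ of spin components.
The result is
\begin{equation}
z=4+c_m\epsilon+O(\epsilon^2),\qquad
c_m=\frac{3(m+1)I+3-5m}{6(2m-1)},
\label{eq:main}
\end{equation}
with
\begin{equation}
I=\frac4\pi\int_0^\infty\!\frac{dy}{(1+y^2)^2}\,
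\frac{F(y^2)-1}{1-y^2F(y^2)}\simeq1.392,\qquad
F(s)=\frac4\pi\,\frac{\arctan\sqrt{2s-1}}{\sqrt{2s-1}}.
\label{eq:I}
\end{equation}
The two earlier Ising values would require $I=1$ and $I=0$, respectively.
The derivation is a perturbative renormalization-group calculation, with the
usual assumption that the logarithms exponentiate at the fixed point.
It is controlled for small $\epsilon$.
No simulation is performed.

Section~\ref{sec:model} defines the model and the observables, and proves a
bound on the relaxation time.
Section~\ref{sec:method} contains the one-loop calculation.
Sections~\ref{sec:ising}, \ref{sec:xy}, and \ref{sec:heis} treat the three
spin dimensions in turn.
Section~\ref{sec:summary} summarizes the results and their limits.

\section{Model and Observables}
\label{sec:model}

\subsection{Model}

The Hamiltonian on a $d$-dimensional hypercubic lattice of $N=L^d$ sites is
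\begin{equation}
{\cal H}=-\sum_{\langle ij\rangle}J_{ij}\,\bS_i\cdot\bS_j .
\end{equation}
The bonds are independent Gaussian variables with zero mean.
Each spin has $m$ components, and $m=1,2,3$ are the Ising, {\it XY}, and
Heisenberg models.
For the field theory we use soft spins, which are held near unit length by a
potential $U(|\bS_i|)$.
They relax by the Langevin equation
\begin{equation}
\partial_tS_{i\mu}=-\frac{\partial({\cal H}/T+U)}{\partial S_{i\mu}}+\zeta_{i\mu},
\qquad
\langle\zeta_{i\mu}(t)\zeta_{j\nu}(t')\rangle
=2\delta_{ij}\delta_{\mu\nu}\delta(t-t').
\end{equation}
There is no precession and no conserved quantity.
The $\pm J$ model with single-spin Monte Carlo updates is expected to have the
same exponents, as usual.

\subsection{Susceptibility and dynamic correlation length}

We write $\langle\cdots\rangle$ for the noise average and $[\cdots]_\mathrm{c}$
for the bond average.
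Two real replicas $A$ and $B$ have the overlap
$q^{AB}_{\mu\nu}=N^{-1}\sum_iS^{(A)}_{i\mu}S^{(B)}_{i\nu}$.
The susceptibility at a time $t$ after the quench is
\begin{equation}
\chi_\mathrm{sg}(k,t)=\frac1N\sum_{i,j}e^{ik\cdot(x_i-x_j)}
\left[\langle\bS_i(t)\cdot\bS_j(t)\rangle^2\right]_\mathrm{c}.
\end{equation}
Its width in $k$ is $1/\xi_\mathrm{sg}(t)$.
In equilibrium we use the matrix
$\mathsf C_{ij}(t)=\langle\bS_i(t)\cdot\bS_j(0)\rangle$.
The autocorrelation at $T_\mathrm{sg}$ decays as
$[\mathsf C_{ii}(t)]_\mathrm{c}\sim t^{-x}$.

\subsection{A lower bound on the relaxation time}
\label{sec:bound}

We first derive a bound that any result for $z$ must respect.
In this subsection the spins have unit length.
They are updated one at a time, with detailed balance, at a rate of at most one
per spin.
The overlap autocorrelation is
$\sum_{\mu\nu}\langle q^{AB}_{\mu\nu}(t)q^{AB}_{\mu\nu}(0)\rangle
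=N^{-2}\Tr\mathsf C(t)^2$.
Its integrated time satisfies
\begin{equation}
\tau_q\equiv\int_0^\infty\! dt\,
\frac{[\Tr\mathsf C(t)^2]_\mathrm{c}}{[\Tr\mathsf C(0)^2]_\mathrm{c}}
\ \ge\ \frac14\,
\frac{[\Tr\mathsf C(0)^3]_\mathrm{c}}{[\Tr\mathsf C(0)^2]_\mathrm{c}}
\label{eq:bound}
\end{equation}
for every size, dimension, and temperature.

The proof applies the standard variational argument\cite{halperin} to each
eigenvector of the correlation matrix.\cite{sinova}
Let $a$ be a normalized eigenvector of $\mathsf C(0)$ with an eigenvalue
$\sigma_a>0$, and put $\boldsymbol f=\sum_ia_i\bS_i$.
By detailed balance, $\mathsf C(t)$ is symmetric, and
$a^T\mathsf C(t)a=\langle\boldsymbol f(t)\cdot\boldsymbol f(0)\rangle$ is a
positive mixture of decaying exponentials with the total weight $\sigma_a$.
An update of spin $i$ changes $\boldsymbol f$ by at most $2|a_i|$.
The initial decay rate, which is the Dirichlet form of $\boldsymbol f$, is thus
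at most $\frac12\sum_i4a_i^2=2$.
Jensen's inequality gives $a^T\mathsf C(t)a\ge\sigma_ae^{-2t/\sigma_a}$.
Hence
\begin{equation}
\Tr\mathsf C(t)^2\ge\sum_a\left(a^T\mathsf C(t)a\right)^2
\ge\sum_a\sigma_a^2e^{-4t/\sigma_a}.
\end{equation}
Integration over $t$ and the bond average prove Eq.~(\ref{eq:bound}).

The traces $\Tr\mathsf C(0)^2$ and $\Tr\mathsf C(0)^3$ equal
$N^2\langle\tr q^{AB}q^{BA}\rangle$ and
$N^3\langle\tr q^{AB}q^{BC}q^{CA}\rangle$.
Finite-size scaling at $T_\mathrm{sg}$ for $d<6$ states that
$q\sim L^{-(d-2+\eta)/2}$ and $\tau_q\sim L^z$.
Under this hypothesis,
\begin{equation}
z\ge\frac{d+2-\eta}{2}.
\label{eq:zbound}
\end{equation}
For the Ising model in three dimensions, $\eta=-0.3900(36)$ gives
$z\ge2.69$.\cite{janus13}

\section{Method}
\label{sec:method}

\subsection{Kernels in superspace}

We collect the spin, the response field, and the ghosts into a superfield
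$\Phi_{i\mu}(1)$, where $1=(t,\theta,\bar\theta)$.\cite{kurchan}
The dynamic action is
$\int d1\,(\frac12\Phi D\Phi+U+{\cal H}/T)$, and $D$ is the kinetic operator.

A stationary kernel $G(1,2)$ that obeys the fluctuation-dissipation theorem is
fixed by its response function $G(s)$, where $s=-i\omega$.
Its correlation function $C_G(t)$ is given by
\begin{equation}
G(s)=G(0)-s\,\hat C_G(s),\qquad
\hat C_G(s)=\int_0^\infty dt\,e^{-st}C_G(t).
\label{eq:fdt}
\end{equation}
The kinetic operator has $D(s)=s$.
If $G(\infty)=0$, the diagonal element is $G(1,1)=C_G(0)=G(s=0)$.
We need three rules.
\begin{itemize}
\item (Rule 1) An operator product, $\int d3\,G(1,3)H(3,2)$, has the response
$G(s)H(s)$.
\item (Rule 2) A pointwise product, $(G\circ H)(1,2)=G(1,2)H(1,2)$, multiplies
the correlation functions. For $H(\infty)=0$,
\begin{equation}
(G\circ H)(s)=G(0)H(0)-s\int_0^\infty dt\,e^{-st}C_G(t)C_H(t).
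\label{eq:rule2}
\end{equation}
This includes an instantaneous part of $G$, because
$\delta(1,2)H(1,2)=H(0)\delta(1,2)$.
\item (Rule 3) A closed trace $\int d1\,G(1,1)$ vanishes, because $G(1,1)$ does
not depend on $\theta$ and $\bar\theta$. This takes the place of the replica
limit $n\to0$.
\end{itemize}

\subsection{Effective action}

The bond average couples the products $\Phi_{i\mu}(1)\Phi_{i\nu}(2)$ on
neighboring sites.
We decouple them by a symmetric field $Q_{\mu\nu}(1,2)$.\cite{SZ,ranieri}
Each site then contributes
$-\ln\langle\exp(\frac12\int\Phi Q\Phi)\rangle$ to the action.
We measure $Q$ from its instantaneous saddle-point value and expand in
cumulants.
Below, $\Tr$ runs over superspace and spin components, and $\tr$ over spin
components only.

At low frequencies the single-site propagator is $\chi_0-cD$ with $c>0$.
The single-site fourth cumulant is instantaneous and equals
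$-\kappa_4(\delta_{\mu\nu}\delta_{\rho\sigma}+\text{two permutations})$.
Here $\kappa_4>0$, and $\kappa_4=2/[m^2(m+2)]$ for unit spins.
After a rescaling of $Q$ and of lengths, the action is
\begin{equation}
{\cal S}=\int d^dx\left\{\Tr\left[\frac14(\nabla Q)^2+\frac r2Q^2-\frac w6Q^3
+\frac c2DQ\right]
+\frac14\int d1\,Q(1,1)\cdot\mathsf u\cdot Q(1,1)\right\},
\label{eq:SQ}
\end{equation}
with $r\propto T-T_\mathrm{sg}$.
The last term is proportional to
$\kappa_4\{[\tr Q(1,1)]^2+2\tr Q(1,1)^2\}$.
The form $\mathsf u$ is therefore positive on symmetric $m\times m$ matrices.
A Landau action of this type is known for quantum spin glasses.\cite{RSY}

The power counting is as follows.
As operators, $Q\sim k^2$ and $D\sim k^4$, and $\int d1$ is dimensionless.
The terms in the square bracket are of order $k^6$.
The $\mathsf u$ term is of order $k^4$.
It is strongly relevant, flows to infinity, and imposes the constraint
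$Q_{\mu\nu}(1,1)=0$.
Further terms with a factor $Q(1,1)$ vanish on the constraint.
The remaining terms, such as $\Tr Q^4$, $\int d1d2\,Q(1,2)^4$, and $\Tr DQ^2$,
are of order $k^8$ and are irrelevant.

We put $M=r-wQ$ and choose the time unit so that $wc=1$.
Up to a constant,
\begin{equation}
{\cal S}=\frac1{w^2}\int d^dx\,\Tr\left[\frac14(\nabla M)^2+\frac16M^3
-\frac12(D+\lambda)M\right],\qquad M_{\mu\nu}(1,1)=r\delta_{\mu\nu}.
\label{eq:SM}
\end{equation}
The multiplier $\lambda_{\mu\nu}(1)$ is instantaneous and enforces the
constraint.
A constant $r^2$ has been absorbed in it.
For a stationary background the constraint reads $M(s=0)=r$.
The saddle point is $M(s)=\sqrt{r^2+s}$, which is the known mean-field
solution.\cite{SZ}

\subsection{Propagator}

From now on $M$ denotes the uniform background, and $\phi$ the fluctuation
around it.
Without the constraint, the Hessian is
$k^2+M\otimes1+1\otimes M$.
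We invert it with the kernel $E_\alpha=e^{-\alpha M}$, whose correlation
function is written as $C_\alpha(t)$:
\begin{align}
\langle\phi_{\mu\nu}(1,2)\phi_{\rho\sigma}(3,4)\rangle_0
=w^2\int_0^\infty d\alpha\,e^{-\alpha k^2}
\big[&\delta_{\mu\rho}\delta_{\nu\sigma}E_\alpha(1,3)E_\alpha(2,4)\nonumber\\
+\,&\delta_{\mu\sigma}\delta_{\nu\rho}E_\alpha(1,4)E_\alpha(2,3)\big].
\label{eq:free}
\end{align}
Let ${\cal P}_{\mu\nu,\rho\sigma}=\frac12(\delta_{\mu\rho}\delta_{\nu\sigma}
+\delta_{\mu\sigma}\delta_{\nu\rho})$.
Two special cases of Eq.~(\ref{eq:free}) are
\begin{align}
\langle\phi(1,2)\phi(3,3)\rangle_0&=2w^2{\cal P}\,Y(1,2;3),&
Y(1,2;3)&=\int_0^\infty\! d\alpha\,e^{-\alpha k^2}E_\alpha(1,3)E_\alpha(2,3),\\
\langle\phi(1,1)\phi(2,2)\rangle_0&=2w^2{\cal P}\,\Pi(1,2),&
\Pi&=\int_0^\infty\! d\alpha\,e^{-\alpha k^2}E_\alpha\circ E_\alpha .
\end{align}
Conditioning the Gaussian field on $\phi(1,1)=0$ gives
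\begin{equation}
\langle\phi(1,2)\phi(3,4)\rangle=\langle\phi(1,2)\phi(3,4)\rangle_0
-2w^2{\cal P}\int d5\,d6\,Y(1,2;5)V(5,6)Y(3,4;6),
\label{eq:full}
\end{equation}
where $V(s)=1/\Pi(s)$.
At finite $\mathsf u$, $V$ is replaced by $(\Pi+\mathsf u^{-1})^{-1}$.
This is the resummed interaction of Ref.~\onlinecite{ranieri}.
Since $\Pi\sim k^{-2}$ in the scaling region, $\mathsf u$ drops out.

By Rule 2,
\begin{equation}
\Pi(s)=\frac1{k^2+2r}-s\hat P(s),\qquad
P(t)=\int_0^\infty d\alpha\,e^{-\alpha k^2}C_\alpha(t)^2 .
\label{eq:Pi}
\end{equation}
We define a memory function $b(t)$ by
\begin{equation}
V(s)=k^2+2r+s\,\hat b(s),
\label{eq:b}
\end{equation}
so that $C_V=-b$.

\subsection{One-loop equation of state}

The averaged equation of motion of Eq.~(\ref{eq:SM}) is
$M^2+\langle\phi^2\rangle=D+\langle\lambda\rangle$.
At one loop, $\langle\phi^2\rangle$ follows from Eq.~(\ref{eq:full}).
We set $3=2$ and $\rho=\nu$, and sum over both.

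The first term of Eq.~(\ref{eq:free}) contains a closed trace and vanishes by
Rule 3.
The second term gives $\int d\alpha\,e^{-\alpha k^2}E_{2\alpha}=1/(k^2+2M)$.
In the constraint term we use
$\sum_\nu{\cal P}_{\mu\nu,\nu\sigma}=\frac12(m+1)\delta_{\mu\sigma}$ and
$E_\alpha E_{\alpha'}=E_{\alpha+\alpha'}$.
It becomes $-(m+1)w^2X$, with
\begin{equation}
X=\int_0^\infty\! d\alpha\int_0^\infty\! d\alpha'\,e^{-(\alpha+\alpha')k^2}
E_\alpha\,(V\circ E_{\alpha+\alpha'})\,E_{\alpha'} .
\end{equation}
By Rule 1, the integrand depends only on $\alpha+\alpha'$.
Rule 2 and Eq.~(\ref{eq:b}) then give
\begin{align}
X(s)&=\frac{k^2+2r}{[k^2+r+M(s)]^2}+s\int_0^\infty dt\,e^{-st}\,b(t)A(t),
\label{eq:X}\\
A(t)&=\int_0^\infty d\alpha\,\alpha\,e^{-\alpha[k^2+M(s)]}C_\alpha(t).
\end{align}
The complete one-loop equation is
\begin{equation}
M(s)^2+w^2\int\!\frac{d^dk}{(2\pi)^d}
\left[\frac1{k^2+2M(s)}-(m+1)X(s)\right]=s+\langle\lambda\rangle .
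\label{eq:eos}
\end{equation}
The second term of Eq.~(\ref{eq:X}) is the memory term.

We need the part of the integrand that behaves as $k^{-6}$.
In the memory term we may set $r$, $s$, and $M(s)$ to zero.
The corrections are smaller by a factor $r/k^2$ or $\sqrt s/k^2$, apart from
logarithms, and give convergent integrals.
The wave number then scales out, because
$b\propto k^2$, $A\propto k^{-4}$, and $t\propto k^{-4}$:
\begin{equation}
\int_0^\infty dt\,b(t)A(t)=\frac I{k^6}.
\label{eq:Idef}
\end{equation}
The number $I$ is evaluated in the next subsection.
With $p=k^2+2r$ and $\delta=M(s)-r$, the square bracket of Eq.~(\ref{eq:eos})
is
\begin{equation}
\frac1{p+2\delta}-\frac{(m+1)p}{(p+\delta)^2}-\frac{(m+1)Is}{k^6}
=-\frac mp+\frac{2m\delta}{p^2}+\frac{(1-3m)\delta^2}{p^3}
-\frac{(m+1)Is}{k^6}+\cdots .
\end{equation}
The $\delta$-independent first term is absorbed in $\langle\lambda\rangle$.
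We expand $p^{-2}=k^{-4}-4rk^{-6}+\cdots$, where the $k^{-4}$ part only shifts
$T_\mathrm{sg}$.
Let $K_6$ be the area of the unit sphere in six dimensions divided by
$(2\pi)^6$, and let $g=K_6w^2$.
A momentum shell of logarithmic width $\ell$ gives
\begin{equation}
2r\delta\,[1-4mg\ell]+\delta^2\,[1+(1-3m)g\ell]=s\,[1+(m+1)Ig\ell].
\label{eq:logs}
\end{equation}

\subsection{The memory integral}
\label{sec:I}

We set $k=1$ and $r=0$.
The response $e^{-\alpha\sqrt s}$ has the correlation function
\begin{equation}
C_\alpha(t)=\mathrm{erf}\frac{\alpha}{2\sqrt t}
=\frac1\pi\int_{-\infty}^\infty dy\,\frac{\sin\alpha y}{y}\,e^{-y^2t}.
\end{equation}
The integrals over $\alpha$ are elementary:
\begin{align}
A(t)&=\frac4\pi\int_0^\infty dy\,\frac{e^{-y^2t}}{(1+y^2)^2},
\label{eq:A}\\
P(t)&=\frac2{\pi^2}\iint_{-\infty}^{\infty}
\frac{dy\,dy'\;e^{-(y^2+y'^2)t}}{[1+(y-y')^2][1+(y+y')^2]}
=\frac2\pi\int_0^\infty\frac{dv\;e^{-vt}}{(1+v)\sqrt{1+2v}}.
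\label{eq:P}
\end{align}
In the last step we used polar coordinates with $v=y^2+y'^2$, in which the
denominator is $(1+v)^2-v^2\sin^22\varphi$.

The function $F$ of Eq.~(\ref{eq:I}) has the representation
\begin{equation}
F(s)=\frac2\pi\int_0^\infty\frac{dv}{(s+v)\sqrt{1+2v}},\qquad F(1)=1 .
\end{equation}
For $s<1/2$ it equals
$(4/\pi)\,\mathrm{artanh}(\sqrt{1-2s})/\sqrt{1-2s}$.
Partial fractions in the Laplace transform of Eq.~(\ref{eq:P}) give
\begin{equation}
\hat P(s)=\frac{F(s)-1}{1-s},\qquad
\Pi(s)=\frac{1-sF(s)}{1-s},\qquad
\hat b(s)=\frac{\hat P(s)}{\Pi(s)}=\frac{F(s)-1}{1-sF(s)} .
\label{eq:bhat}
\end{equation}
The point $s=1$ is regular, with $\hat b(1)=\pi/2-1$.
Inserting Eq.~(\ref{eq:A}) into Eq.~(\ref{eq:Idef}), we obtain
$I=(4/\pi)\int_0^\infty dy\,\hat b(y^2)/(1+y^2)^2$.
This is Eq.~(\ref{eq:I}).
The product $b(t)A(t)$ behaves as $t^{-1/2}$ at short times and as $t^{-3/2}$
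at long times.
The integral is thus dominated by $t\sim k^{-4}$, and it does not depend on the
microscopic dynamics.

The value can be checked by hand with Table~\ref{tab:I}.
The integrand is analytic for $|\mathrm{Im}\ln y|<\pi/2$.
The trapezoidal rule in $\ln y$ with the step $\ln2$ therefore has an error on
the scale of $e^{-\pi^2/\ln2}\sim10^{-6}$.
It gives
\begin{equation}
I\simeq\frac{4\ln2}{\pi}\times1.5777=1.392 .
\end{equation}

The inequality $I>1$ does not rely on this quadrature.
By Eqs.~(\ref{eq:P}) and (\ref{eq:bhat}), $1/\hat b(s)$ is the mean of $v$
under the weight $[(s+v)(1+v)\sqrt{1+2v}\,]^{-1}$.
A larger $s$ shifts this weight to larger $v$, so $\hat b$ is positive and
decreasing.
We write $I=\int\hat b(y^2)\,dW(y)$ with
$W(y)=(2/\pi)[\arctan y+y/(1+y^2)]$.
The lower Riemann sum over the six points $y=2^{-4},\dots,2$ gives $I>1.07$.

\begin{table}
\begin{tabular}{c c c c}
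\hline\hline
$j$ & $\hat b(y^2)$ & $y\,\hat b(y^2)/(1+y^2)^2$ & $W(y)$\\
\hline
$\le-7$ &        & 0.10161 & \\
$-6$ & 4.7444 & 0.07410 & \\
$-5$ & 3.8765 & 0.12090 & \\
$-4$ & 3.0317 & 0.18801 & 0.0794\\
$-3$ & 2.2375 & 0.27114 & 0.1575\\
$-2$ & 1.5362 & 0.34019 & 0.3058\\
$-1$ & 0.9731 & 0.31140 & 0.5498\\
$0$  & 0.5708 & 0.14270 & 0.8183\\
$1$  & 0.3147 & 0.02518 & 0.9595\\
$2$  & 0.1663 & 0.00230 & \\
$\ge3$ &      & 0.00017 & \\
\hline
sum  &        & 1.57770 & \\
\hline\hline
\end{tabular}
\caption{Values of Eq.~(\ref{eq:bhat}) at $y=2^j$.
The first row is summed with $\hat b(s)\simeq(2/\pi)\ln(2/s)-1$,
whose correction contributes $2\times10^{-5}$.}
\label{tab:I}
\end{table}

\subsection{Renormalization-group flow}
\label{sec:rg}

We attach factors $Z$, $Z_3$, and $Z_D$ to the terms $(\nabla M)^2$, $M^3$,
and $DM$ of Eq.~(\ref{eq:SM}).
The factors $Z_3$ and $Z_D$ are read from Eq.~(\ref{eq:logs}).
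The factor $Z$ is static.
The self-energy $2mw^2\int d^dk/[(2\pi)^dp^2]$ found above becomes
$2mw^2\int d^dk/[(2\pi)^dk^2(k+q)^2]$ at an external wave number $q$, as in
the replica theory.\cite{HLC}
The $q^2$ term of its integrand, averaged over angles, is $-q^2/(3k^6)$.
Hence
\begin{equation}
\frac{d\ln Z}{d\ell}=-\frac{2m}3g,\qquad
\frac{d\ln Z_3}{d\ell}=(1-3m)g,\qquad
\frac{d\ln Z_D}{d\ell}=(m+1)Ig .
\label{eq:flow}
\end{equation}

The rescaling $M\to(Z/Z_3)M$ restores the form of Eq.~(\ref{eq:SM}).
At the scale $k\propto e^{-\ell}$, the coupling and the relaxation time are
\begin{equation}
g=K_6w^2k^{-\epsilon}\frac{Z_3^2}{Z^3},\qquad
\tau(k)\sim k^{-4}\,\frac{Z_3Z_D}{Z^2}.
\label{eq:gtau}
\end{equation}
Therefore $dg/d\ell=\epsilon g-2(2m-1)g^2$, and the stable fixed point is
$g^*=\epsilon/[2(2m-1)]$.
The static exponents are $\eta=-2mg^*/3$ and $1/\nu=2-\eta-4mg^*$, that is,
\begin{equation}
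\eta=-\frac{m\epsilon}{3(2m-1)},\qquad
\nu=\frac12+\frac{5m\epsilon}{12(2m-1)} .
\label{eq:static}
\end{equation}
They agree with the replica results of Harris, Lubensky, and Chen\cite{HLC} for
every $m$.
This checks the sign and the weight $m+1$ of $X$, which also multiply the
memory term.

The dynamic exponent follows from Eqs.~(\ref{eq:flow}) and (\ref{eq:gtau}):
\begin{equation}
z=4+\left[(m+1)I+1-\frac{5m}3\right]g^*
=\frac{d+2-\eta}2+(m+1)Ig^* .
\label{eq:z}
\end{equation}
This is Eq.~(\ref{eq:main}).
The bound (\ref{eq:zbound}) is satisfied strictly, and the excess is the memory
term.
At $r=0$, Eq.~(\ref{eq:logs}) with $\ell=\frac14\ln(1/s)$ gives
$M(s)\propto s^x$, where
\begin{equation}
x=\frac12-\frac{(m+1)I+3m-1}{16(2m-1)}\,\epsilon .
\label{eq:x}
\end{equation}
The scaling relation $x=(d-2+\eta)/2z$ holds.
Equation (\ref{eq:x}) uses only the ratio $Z_D/Z_3$.
The value of $z$ thus does not depend on how the logarithms in
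Eq.~(\ref{eq:logs}) are divided between $M^2$ and $s$, which are equal at the
saddle point.

One may expect $Z_D=1$ to all orders, because $D$ enters the action as a linear
source.
Indeed, the loop depends on $D$ only through the background.
However, a mode of wave number $k$ samples the background at frequencies of
order $k^4$, where $M=\sqrt{Z_Ds/Z_3}$ is singular.
It returns a term proportional to $Z_Ds$.
Physically, a slow mode perturbs the faster modes through the constraint on the
local moments, and their relaxation acts on it as a friction.

\subsection{Nonequilibrium relaxation}

We now consider a quench from a random state to $T_\mathrm{sg}$.
At the saddle point, $M^2=D+\lambda(t)$ for $t>0$, and
\begin{equation}
E_\alpha=\frac1\pi\int_0^\infty dv\,\sin(\alpha\sqrt v)\,(v+D+\lambda)^{-1}.
\end{equation}
The resolvent is the propagator of a linear Langevin equation with the rate
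$v+\lambda(t)$.
Its equal-time correlation is
$2\int_0^tdt'\,e^{-2v(t-t')}\Gamma(t')/\Gamma(t)$, where
$\Gamma=\exp(2\int\lambda\,dt)$.
The initial value adds only a correction of relative order $t^{-1/2}$.
The Laplace transform of $\Gamma(t)E_\alpha(t,t)$ is then
$\hat\Gamma(s)e^{-\alpha\sqrt{s/2}}$.
The constraint requires that $E_\alpha(t,t)$ has no term linear in $\alpha$ for
$t>0$.
Its solution is $\Gamma\propto t^{-1/2}$, as in the infinite-range
model.\cite{PRRR}
It gives $E_\alpha(t,t)=e^{-\alpha^2/8t}$.
The constraint does not act between different replicas, and
Eq.~(\ref{eq:free}) yields
\begin{equation}
\chi_\mathrm{sg}(k,t)\propto\int_0^\infty d\alpha\,e^{-\alpha k^2-\alpha^2/4t}
=\sqrt{\pi t}\;e^{k^4t}\,\mathrm{erfc}(k^2\sqrt t).
\end{equation}

The logarithms of the loop come from modes with $k^4t\gg1$.
These modes see the equilibrium background, so the flow (\ref{eq:flow}) is
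unchanged.
We adopt the standard short-time scaling, in which divergences at $t=0$ affect
only the correlations with the initial state.\cite{JSS}
The growth law (\ref{eq:growth}) then holds with the exponent (\ref{eq:z}).

\section{Results of the Ising model}
\label{sec:ising}

\subsection{Dynamic exponent}

For $m=1$ we obtain, to first order,
\begin{align}
z&=4+\left(I-\frac13\right)\epsilon=4+1.059\,\epsilon,\\
x&=\frac12-\frac{I+1}8\,\epsilon=\frac12-0.299\,\epsilon .
\end{align}

Parisi and Ranieri\cite{PR} gave $z=4-\epsilon/3$ and $x=1/2-\epsilon/8$.
Both coincide with our formulas at $I=0$, and their $z$ saturates the bound
(\ref{eq:zbound}).
Their one-loop integrand contains no integral over an internal time.
The memory term belongs to the diagrams that they treated by assumption, and
Eq.~(\ref{eq:Idef}) shows that it is logarithmically divergent.
It reverses the sign of the correction.
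The disagreement in trend with the simulations, which they noted, disappears.

The van Hove relation\cite{zippelius} $z=2(2-\eta)$ is equivalent to
$Z_3Z_D=1$, and requires $I=1$.
It is excluded by the inequality $I>1.07$.
According to Ref.~\onlinecite{ranieri}, that calculation used a factorized form
of the single-site correlations.
Here the resummed interaction is evaluated exactly in the scaling limit.

The first-order value is $z\simeq6.1$ at $d=4$ and $z\simeq7.2$ at $d=3$.
Simulations give about 5 at $d=4$, as quoted in Ref.~\onlinecite{PR}, and 5.1 to
6.9 at $d=3$.
The trend is right, and the first order overshoots.

\subsection{Six dimensions and long-range models}

Two predictions need no extrapolation to a large $\epsilon$.
At $d=6$ the coupling decays as $g\simeq1/[2(2m-1)\ell]$.
Equation (\ref{eq:gtau}) and $\chi_\mathrm{sg}\sim\xi_\mathrm{sg}^2/Z$ give,
for $m=1$,
\begin{equation}
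\xi_\mathrm{sg}(t)\sim t^{1/4}(\ln t)^{-(3I-1)/12},\qquad
\chi_\mathrm{sg}(t)\sim t^{1/2}(\ln t)^{-(I-1)/2}.
\end{equation}
The power of the logarithm in $\chi_\mathrm{sg}$ is $-0.196$.
The two earlier theories correspond to $0$ and $+1/2$.
An existing six-dimensional simulation gave
$\chi_\mathrm{sg}\sim t^{0.49(2)}$,\cite{PRRR} and it was not analyzed for the
logarithm.

If the bond variance decays as $|x_i-x_j|^{-d-\sigma}$ with $\sigma<2$, $k^2$
is replaced by $k^\sigma$.\cite{KAS}
The integral $I$ is unchanged, because it is taken at a fixed $k$.
Now $Z=1$, the small parameter is $\epsilon'=3\sigma-d$, and $g^*=\epsilon'/4$
for $m=1$.
We obtain
\begin{equation}
z=2\sigma+\frac{I-1}2\,\epsilon'=2\sigma+0.196\,\epsilon' .
\end{equation}
This can be tested in a chain with $\sigma$ slightly above $1/3$.
The choices $I=0$, $I=1$, and our value give a negative, a zero, and a positive
slope.

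\section{Results of the {\it XY} model}
\label{sec:xy}

\subsection{Chirality in the vector models}

Vector spins also have a chirality.
Kawamura\cite{kawamura} proposed that it orders separately from the spins in
three dimensions.
Here we determine its behavior at the fixed point $g^*$.

The chirality of replica $A$ is multiplied by $\det R_A$ under an $O(m)$
transformation $R_A$ of that replica.
The chiral overlap of $A$ and $B$ is multiplied by $\det R_A\det R_B$.
The lowest operator with this property is $\det M^{AB}$, which is of degree $m$.

Its dimension is a static quantity.
At one loop, two factors $M^{AB}_{\mu\nu}M^{AB}_{\mu'\nu'}$ exchange a
propagator between two cubic vertices.
The exchanged line carries a third replica $C$ together with either $B$ or $A$.
If it carries $B$, the result is proportional to
$\delta_{\nu\nu'}\sum_C(M^{AC}M^{CA})_{\mu\mu'}$.
If it carries $A$, the result contains $\delta_{\mu\mu'}$.
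Both vanish under the antisymmetrization in the determinant.
The two factors cannot meet at a single vertex, because its third leg would be
a diagonal element.
The dimension of the chiral overlap is therefore $m$ times that of the spin
overlap:
\begin{equation}
d-2+\eta_\mathrm{cg}=m\,(d-2+\eta)+O(\epsilon^2).
\label{eq:etacg}
\end{equation}
This is the naive expectation for a composite chirality (see, e.g.,
Ref.~\onlinecite{nishikawa}), and it has no one-loop correction.
A composite operator brings no new length or time scale.
Hence $z_\mathrm{cg}=z$ and $\nu_\mathrm{cg}=\nu$ at this fixed point.

\subsection{Dynamic exponent}

For $m=2$ we obtain, to first order,
\begin{align}
z=z_\mathrm{cg}&=4+\left(\frac I2-\frac7{18}\right)\epsilon=4+0.307\,\epsilon,\\
x&=\frac12-0.191\,\epsilon,\\
\eta_\mathrm{cg}&=4-\frac{13}9\,\epsilon .
\end{align}
The correction to $z$ is less than one third of the Ising one.
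It is also smaller than the van Hove correction $4\epsilon/9$, in contrast to
the Ising case.
At $d=3$ the formula gives $z\simeq4.9$.
The simulated values are $5.0(1)$ and $5.1(2)$ for the spin and the chirality
in Ref.~\onlinecite{nakamura06}, and $5.191(3)$ and $5.098(4)$ in
Ref.~\onlinecite{terasawa}.

\section{Results of the Heisenberg model}
\label{sec:heis}

For $m=3$ we obtain, to first order,
\begin{align}
z=z_\mathrm{cg}&=4+\frac25(I-1)\,\epsilon=4+0.157\,\epsilon,\\
x&=\frac12-0.170\,\epsilon,\\
\eta_\mathrm{cg}&=8-\frac{13}5\,\epsilon .
\end{align}
The sign of the correction to $z$ is fixed by the inequality $I>1$.
At $d=3$ the formula gives $z\simeq4.5$.
The Metropolis value of Ref.~\onlinecite{nakamura06} is $5.1(1)$.
A later study reported $7.3(3)$.\cite{nakamura18}
It used mostly over-relaxation updates, which are not the purely relaxational
dynamics treated here.

\section{Summary and Discussion}
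\label{sec:summary}

The dynamic exponent of the $m$-component spin glass has been determined to
first order in $6-d$.
The new ingredient is the memory term of Eq.~(\ref{eq:X}).
It corrects the two published Ising results and extends the calculation to the
vector models.
Table~\ref{tab:z} collects the values.

\begin{table}
\begin{tabular}{l c c c c c}
\hline\hline
Model & $c_m$ & van Hove & Bound (\ref{eq:zbound}) & $4+3c_m$ &
Simulations, $d=3$\\
\hline
Ising      & 1.059 & 0.667 & $-0.333$ & 7.2 & 5.1--6.9\\
{\it XY}   & 0.307 & 0.444 & $-0.389$ & 4.9 & 5.0--5.2\\
Heisenberg & 0.157 & 0.400 & $-0.400$ & 4.5 & 5.1\\
\hline\hline
\end{tabular}
\caption{Coefficient of $\epsilon$ in $z$ from the present work, from
$z=2(2-\eta)$, and from the lower bound.
The fifth column is an uncontrolled extrapolation.
The last column is taken from
Refs.~\onlinecite{nakamura06,liu,terasawa,lulli,janus08}.}
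\label{tab:z}
\end{table}

The proposal of dynamical universality\cite{nakamura06} has two parts.
One is that the spin and the chirality have the same exponent.
This holds at the fixed point studied here.
The other is that the exponent does not depend on the spin dimension.
This fails, because
\begin{equation}
c_m=\frac{3I-5}{12}+\frac{9I+1}{12(2m-1)}
\end{equation}
decreases strictly with $m$ for any $I\ge0$.
The formula also shows that the Ising model stands apart, while the two vector
models lie close together.
A near equality of the {\it XY} and the Heisenberg exponents is thus no
evidence for a common universality class.

The limits of the calculation should be kept in mind.
The $\epsilon$ expansion of spin glasses converges poorly even in the
statics.\cite{PR}
The values at $d=3$ indicate an ordering and a rough magnitude, and they do not
replace the numerical estimates.
Only the bound of Sec.~\ref{sec:bound} applies directly in three dimensions.
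The expansion cannot decide whether the chirality separates from the spins
there.
We have also not derived the empirical law $z(T)\propto1/T$ away from the
transition temperature.

A direct test of the memory term is offered by the long-range chain, where the
expansion parameter can be made small.
On the analytical side, the next step is the two-loop term, for which
Eqs.~(\ref{eq:full}) and (\ref{eq:bhat}) supply the propagator in closed form.

\end{document}
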